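# Robust polynomial regression with any fraction of outliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $N$ points in the plane and a tolerance $\sigma$, we want a degree $d$ polynomial that passes within $\sigma$ of as many of them as possible. For $\sigma=0$ this is Reed–Solomon decoding. For $\sigma>0$, earlier efficient algorithms needed the outliers to be a minority in every short interval. We give a polynomial-time approximation scheme that assumes nothing about the $y$-values. If the $x$-values are well spread, it finds a degree $d$ polynomial within $(1+\epsilon)\sigma$ of all but $\epsilon N$ of the optimal number of points. The outliers may be placed adversarially and may be a large majority, and the signal-to-noise ratio is unrestricted. We obtain a proper agnostic learner that uses $O(d)$ samples, and a form of list decoding with constant list size for every outlier rate below $1$.

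## 1 Introduction

A standard way to fit a curve to contaminated data is to maximize its *consensus*, the number of points that it passes near. This is the objective behind RANSAC [FB81]. We say that $p$ *fits* a point $(x,y)$ within $\sigma$ if $|p(x)-y|\le\sigma$. Write $\mathrm{agr}_\sigma(p)$ for the number of input points that $p$ fits within $\sigma$, and
$$\mathrm{OPT}_\sigma=\max_{\deg p\le d}\mathrm{agr}_\sigma(p).$$

For $\sigma=0$, Sudan's algorithm [Sud97] finds every polynomial with agreement above $\sqrt{2Nd}$. Arora and Khot [AK03] asked for an analogue with $\sigma>0$. They showed that there can be superpolynomially many well-separated solutions, so one cannot list them all. This does not rule out finding the best one.

Later work assumed that each point is an outlier independently with probability $\rho$. Guruswami and Zuckerman [GZ16] handled $\rho<1/\log d$. Kane, Karmalkar and Price [KKP17] handled every $\rho<1/2$, which is the limit for unique recovery. Their algorithm takes medians in short intervals, so it needs a majority of inliers in each one. To our knowledge, no polynomial-time algorithm with error $O(\sigma)$ was known for a majority of outliers with arbitrary values, or even for $1\%$ of adversarially placed outliers.

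We show that the consensus problem itself can be approximated arbitrarily well in polynomial time. Our algorithm outputs a polynomial $\hat p$ of degree at most $d$ with
$$\mathrm{agr}_{(1+\epsilon)\sigma}(\hat p)\ge \mathrm{OPT}_\sigma-\epsilon N .$$

### 1.1 Algorithmic results

Our only assumption concerns the $x$-values.

**Definition 1.1.** A set of $N$ points in $[-1,1]\times\mathbb R$ is *$\kappa$-spread at size $m$* if each Chebyshev interval $[\cos\frac{\pi j}{m},\cos\frac{\pi(j-1)}{m}]$, $j\in[m]$, contains the $x$-values of at most $\kappa N/m$ points. A distribution is $\kappa$-spread at size $m$ if each of these intervals has probability at most $\kappa/m$.

The uniform and Chebyshev distributions are $2$-spread at every size. Equispaced points are $3$-spread at every size $m\le N$.

The algorithm has two stages. We state them for *normalized* inputs (Section 2), to which the general case reduces by sampling. Fix a polynomial $p$ of degree at most $d$, unknown to the algorithm. Its *inliers* are the points that it fits within $\sigma$.

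**Interpolation.** Like Sudan, we interpolate a curve $Q(x,y)=0$ through a sample of the data. With noise, $y-p(x)$ need not divide $Q$. We show that a branch of the curve still follows $p$ along the vertical line $t+i\mathbb R$ in the complex plane, for most $t$ near the inliers. Two polynomials that are close along such a line can be spliced at $t$ for a bounded increase in degree. Dynamic programming over the splices gives the following.

**Lemma 1.2.** *A randomized polynomial-time algorithm finds $J\le1/\epsilon$ polynomials $F_1,\dots,F_J$ of degree $O_\epsilon(d)$ that, with probability at least $0.9$, cover $p$. This means that all but $O(\epsilon)N$ inliers $(x,y)$ satisfy $\min_j|p(x)-F_j(x)|\le3\sigma$.*

**Error locators.** The degree of the $F_j$ is too large by a constant factor, because the estimates along vertical lines are crude. To sharpen them, we guess which $F_j$ follows $p$ on $O(1)$ intervals of each dyadic length around $t$. There are polynomially many guesses. Even the right guess has large errors on unknown small sets. We cancel these with an approximate Berlekamp–Welch error locator. The Beurling–Malliavin theorem shows that a locator of degree a small fraction of $d$ exists, and linear programming finds one.

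**Lemma 1.3.** *Given polynomials as in Lemma 1.2 that cover $p$, a deterministic polynomial-time algorithm finds $\hat p$ of degree at most $d$ with $\mathrm{agr}_{(1+\epsilon)\sigma}(\hat p)\ge\mathrm{agr}_\sigma(p)-O(\epsilon)N$.*

**Combining the stages.** Taking $p$ to be optimal gives our main result. All inputs are rational, and time is measured in bit operations.

**Theorem 1.4.** *For every $\epsilon>0$ and $\kappa\ge1$ there are a constant $C$ and a randomized polynomial-time algorithm with the following guarantee. Given $d\ge 1$, $\sigma>0$ and $N$ points that are $\kappa$-spread at some size $m\ge Cd$, it returns a polynomial $\hat p$ of degree at most $d$ that, with probability at least $2/3$, satisfies*
$$\mathrm{agr}_{(1+\epsilon)\sigma}(\hat p)\ge \mathrm{OPT}_\sigma-\epsilon N .$$

Repetition amplifies the success probability. If some $p$ fits all but an adversarial $\rho$ fraction of the points, then $|\hat p-p|\le(2+\epsilon)\sigma$ at a $1-2\rho-\epsilon$ fraction of them. The theorem also has a learning form.

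**Corollary 1.5.** *Let $\mathcal D$ be any distribution on pairs $(x,y)$ that is $\kappa$-spread at some size $m\ge Cd$. From $O_{\epsilon,\kappa}(d)$ samples one can compute in polynomial time a polynomial $\hat p$ of degree at most $d$ that, with probability at least $2/3$, satisfies*
$$\Pr_{\mathcal D}\big[|\hat p(x)-y|\le(1+\epsilon)\sigma\big]\ \ge\ \sup_{\deg p\le d}\Pr_{\mathcal D}\big[|p(x)-y|\le\sigma\big]-\epsilon .$$

Although there may be exponentially many solutions, a constant number of polynomials account for all of them piece by piece, and we can find such a list.

**Corollary 1.6.**

(a) *In the setting of Theorem 1.4, with a larger $C$, one can find in randomized polynomial time a list of at most $1/\epsilon$ polynomials of degree at most $d$ with the following property. For every $p$ of degree at most $d$, all but $2\epsilon N$ inliers of $p$ are fit within $(1+\epsilon)\sigma$ by some member of the list.*

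(b) *Consider the random-outlier model with uniform or Chebyshev $x$ and any constant $\rho<1$. With $O_{\epsilon,\rho}(d)$ samples and polynomial time one can find $O_{\epsilon,\rho}(1)$ polynomials $p_j$ of degree at most $d$ that, with probability at least $2/3$, satisfy*
$$\Pr_x\big[\min_j|p_j(x)-p(x)|>(2+\epsilon)\sigma\big]\le\epsilon .$$

The exponent of the running time depends on $\epsilon$ and $\kappa$ and is large. We do not obtain a fully polynomial scheme, and we do not treat arbitrary $x$-values or several variables.

### 1.2 Impossibility results

Three natural strengthenings fail.

**Exact optimization.** Removing the term $\epsilon N$ from Theorem 1.4 is NP-hard, even for $2$-spread inputs. We prove this in Section 7.

**Uniform error.** For random outliers with $\rho<1/2$, the algorithm of [KKP17] bounds $\|\hat p-p\|_\infty$. No such bound is possible for adversarial outliers. The polynomials $0$ and $\sigma T_d(x/(1-\rho))$, where $T_d$ is the Chebyshev polynomial, both fit every point $(x,0)$ with $|x|\le1-\rho$. They differ by $e^{\Omega(d\sqrt\rho)}\sigma$ at $x=1$.

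**List decoding.** In Corollary 1.6(b), the index $j$ must be allowed to depend on $x$. At $\rho=1/2$, a list containing a uniform $O(\sigma)$ approximation of $p$ needs size $2^{\Omega(d)}$ [KKP17].

### 1.3 Related work

The closest work is [AK03, GZ16, KKP17]. The random-outlier results with $\rho<1/2$ have been extended to several variables [ABBGK24] and to Fourier-sparse functions [CD20].

Bouland, Fefferman, Landau and Liu [BFLL21] considered equispaced noisy evaluations with less than a quarter adversarial outliers. They used an NP oracle to find a polynomial of large consensus, and asked for an algorithm. Theorem 1.4 gives one, up to its $\epsilon$ losses.

Without noise, Reed–Solomon codes over prime fields can now be list decoded up to capacity [BCPZZ26, Jer26]. Those algorithms concern exact agreement. For general linear models, maximum consensus is APX-hard [CCN18]. List-decodable linear regression [KKK19, RY20] relies on anti-concentration of the covariates, which fails for polynomials of growing degree.

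We borrow interpolation from [Sud97], error locators from [WB86], and a peaked polynomial from [KKP17]. The quantitative form of the Beurling–Malliavin theorem [BM62] is due to Bourgain and Dyatlov [BD18]. Lemma 2.3 adapts classical maximal estimates, including the one behind Littlewood's theorem on radial limits. Lemma 3.1 is a variant of Hermite's interpolation integral.

## 2 Preliminaries

**Normalized inputs.** We scale so that $\sigma=1$, and take $1/\epsilon$ to be an integer at least $100$. We refer to a point by its $x$-value, counted with multiplicity. An input is *normalized* if it has at most $N\le C_2d$ points and
$$\text{every interval of length } s\ge \tfrac1{C_1d}\text{ contains at most }\kappa sN\text{ points.}\tag{1}$$
Here $C_1$ is a large constant depending only on $\epsilon$, and $C_2$ is any constant.

Constants may depend on $\epsilon$, $\kappa$ and $C_2$, except that $O(\epsilon)$ hides a factor depending only on $\kappa$. We assume that $d$ exceeds a large constant, since otherwise we can try every subset of the points. Throughout,
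$$k=\lfloor\epsilon^3d/3\rfloor .$$

**Anchors.** The *anchors* are the multiples of $d^{-2}$ in $[-1,1]$.

**Lemma 2.1.** *Let $\mathcal B$ be a set of at most $\beta d^2$ anchors, and let $\frac1{C_1d}\le h\le1$. Then all but $4\kappa\beta N$ points lie within $h$ of an anchor outside $\mathcal B$.*

*Proof.* An exceptional point is within $h$ of at least $hd^2/2$ anchors, all in $\mathcal B$. By (1), each anchor is within $h$ of at most $2\kappa hN$ points. Count pairs. ∎

**Definition 2.2.** A real number $t$ is *$a$-tame* for a polynomial $P$ if
$$|P(z)|\le3|P(t)|e^{a|z-t|}\ \ \text{for all }z\in\mathbb C,\qquad |P(t+iu)|\ge|P(t)|e^{-au}\ \ \text{for all }u\ge0 .$$

In particular $P(t)\neq0$ unless $P\equiv0$. The next lemma is proved in Appendix A.

**Lemma 2.3.** *There is an absolute constant $C_0\ge1$ such that, if $\deg P\le n$ and $1\le a\le d^2/10$, then at most $C_0nd^2/a$ anchors fail to be $a$-tame for $P$. Moreover, if $t$ is $a$-tame and $|x-t|\le\frac1{20a}$, then $|P(t)|\le2|P(x)|$.*

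**Cells.** A *cell* is an interval obtained by repeatedly halving $[-1,1]$, down to a finest length in $[1/d,2/d)$. Endpoints are assigned so that the cells are nested and those of each length partition $[-1,1]$. A *region* is a nonempty union of finest cells. For a region $Z$, define
$$\Phi_n(z;Z)=\max\{|T(z)| : T\in\mathbb C[x],\ \deg T\le n,\ |T|\le1\text{ on }Z\}.$$

Choose $n+1$ *Fekete nodes* in the closure of $Z$, that is, nodes maximizing the absolute Vandermonde determinant. Their Lagrange polynomials $L_0,\dots,L_n$ satisfy $|L_j|\le1$ on $Z$. Hence
$$\max_j|L_j(z)|\le\Phi_n(z;Z)\le(n+1)\max_j|L_j(z)| .\tag{2}$$

**Linear programs.** Split an interval into $2n^2$ equal parts and call their midpoints its *test points*. By Markov's inequality, the maximum modulus of a complex polynomial of degree at most $n$ on the interval is at most twice its maximum at the test points.

We impose a constraint $|f|\le M$ as $|\mathrm{Re}f|,|\mathrm{Im}f|\le M$. On a region, we impose it at the test points of each finest cell. Every true solution remains feasible, and every feasible solution satisfies $|f|\le3M$. In particular, a linear program computes a number between $\Phi_n$ and $3\Phi_n$. Irrational thresholds are rounded up by at most a factor of two.

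The next lemma, also proved in Appendix A, discretizes a vertical line.

**Lemma 2.4.** *For $2\le n=O(d)$ there is an explicit set $H$ of $\mathrm{poly}(d)$ positive rationals with the following property. Let $Z$ be a region, $t\in Z$, and $\deg\Delta\le n$. If $|\Delta(t+iu)|\le\Phi_n(t+iu;Z)$ for all $u\in H$, then $|\Delta(t+iu)|\le6(n+1)\Phi_n(t+iu;Z)$ for all $u\ge0$.*

## 3 Splicing

Both stages use the subroutine of this section. It rests on the fact that a polynomial that is small along a vertical line can be cut in two at that line.

**Lemma 3.1.** *There is a width $w=\Theta(\frac{\log d}{d})$ such that the following holds for $n=O(d)$, $t\in[-1,1]$ and every region $Z$. Let $\Delta$ be a real polynomial of degree at most $n$ with*
$$|\Delta(t+iu)|\le d^2\,\Phi_n(t+iu;Z)\qquad\text{for all }u\ge0.\tag{3}$$
*Then there is a real polynomial $R$ of degree at most $n+k$ with*
$$\big|R(x)-\Delta(x)\mathbf 1[x>t]\big|\le d^{-3}\qquad\text{for all }x\in Z\text{ with }|x-t|\ge w .$$

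*Proof.* Let $r=\lceil9\log_2d\rceil$, let $b$ be the largest odd integer at most $k/r$, and set $w=4/b$. Define
$$V(x)=\left(\frac{T_b((x-t)/2)}{T_b'(0)\,(x-t)/2}\right)^{r}.$$
This is a polynomial of degree at most $k$ with $V(t)=1$. Since $|T_b'(0)|=b$, we have $|V(x)|\le2^{-r}$ for $x\in[-1,1]$ with $|x-t|\ge w$. The zeros of $V$ are real, symmetric about $t$, and within $2$ of $t$. Therefore $|V(t+iu)|\ge1+u^2/4$.

For $z\in\mathbb C$, let $L_z$ be the first Lagrange polynomial in (2) that maximizes $|L_j(z)|$. Put
$$W(z,x)=\Delta(z)\,\frac{L_z(x)V(x)}{L_z(z)V(z)} .$$
Let $\Gamma$ be the positively oriented boundary of the half-disc $\{|z-t|\le Y,\ \mathrm{Re}\,z\ge t\}$, where $Y>2$, and define
$$R(x)=\frac1{2\pi i}\oint_\Gamma\frac{\Delta(z)-W(z,x)}{z-x}\,dz .$$
The numerator vanishes at $x=z$. So the integrand, and hence $R$, is a polynomial in $x$ of degree at most $n+k$. For $x\in[-1,1]\setminus\{t\}$, Cauchy's formula gives
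$$R(x)-\Delta(x)\mathbf 1[x>t]=-\frac1{2\pi i}\oint_\Gamma\frac{W(z,x)}{z-x}\,dz .$$

Let $x\in Z$ with $|x-t|\ge w$. By conjugation, (3) also holds for $u<0$. So on the vertical side of $\Gamma$, (2) and (3) give
$$|W(t+iu,x)|\le \frac{d^2(n+1)2^{-r}}{1+u^2/4}.$$
This side contributes at most $d^2(n+1)2^{-r}/w\le d^{-4}$.

On the arc, $\Delta(z)/L_z(z)$ stays bounded and $|V(z)|\to\infty$ as $Y\to\infty$. So the contribution of the arc tends to $0$ uniformly in $x$. Take $Y$ large and replace $R$ by its real part. ∎

**Definition 3.2.** An *$n$-gate* $(t,Z,\mathcal P)$ consists of an anchor $t$, a region $Z$, and a polyhedron $\mathcal P$ of real polynomials of degree at most $d$, such that the difference of any two members of $\mathcal P$ satisfies (3). Gates $(t,Z,\mathcal P)$ and $(t',Z',\mathcal P')$ with $t<t'$ are *compatible* if
$$Z'\cap[t',1]\subseteq Z\qquad\text{and}\qquad Z\cap[-1,t]\subseteq Z' .$$

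**Lemma 3.3.** *Let $n=O(d)$. Given a list of $n$-gates and a subset $X$ of the points, one can compute in polynomial time a set $\hat X\subseteq X$ with two properties.*

(a) *Some polynomial of degree at most $\max(d,n+k)$ fits all of $\hat X$ within $1+3/d$.*

(b) *Suppose $p$ lies in the polyhedra of a family of pairwise compatible listed gates with distinct anchors. Let $X^*\subseteq X$ be a set of inliers of $p$, each lying in every region of the family and within $w$ of one of its anchors. Then $|\hat X|\ge|X^*|-O(\epsilon)N$.*

*Proof.* Form a directed acyclic graph on the gates. Join $(t,Z,\mathcal P)$ to $(t',Z',\mathcal P')$ if $t<t'$, the gates are compatible, and $\mathcal P\cap\mathcal P'\ne\emptyset$.

Let $D=w/\epsilon$. If $t'-t\le D$, assign to the edge a largest subset of
$$X\cap Z\cap Z'\cap[t+w,t'-w]$$
that some $q\in\mathcal P\cap\mathcal P'$ fits within $1$. By (1) there are only $O(\log d)$ candidate points, so we can try all subsets, with one linear program each. Longer edges are assigned the empty set. Find a path maximizing the total size of the assigned sets, and let $\hat X$ be their union.

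(a) Let the path have anchors $t_0<\dots<t_r$, and let $q_j\in\mathcal P_{j-1}\cap\mathcal P_j$ be the witness for its $j$th edge. Both $q_j$ and $q_{j+1}$ lie in $\mathcal P_j$. So Lemma 3.1 applies to $q_{j+1}-q_j$ at $t_j$ and gives a polynomial $R_j$. Put $P=q_1+\sum_{j=1}^{r-1}R_j$.

A point $x$ assigned to edge $j$ is at distance at least $w$ from every anchor of the path. It lies in $Z_{j-1}\cap Z_j$, and by compatibility it then lies in every region of the path. The sum defining $P$ therefore telescopes, and
$$|P(x)-q_j(x)|\le(2d^2+1)d^{-3}\le3/d .$$

(b) Cut $[-1,1]$ into at most $3/D$ blocks of length at most $D$. In each block, select the first and last anchors of the family, if there are any. The selected gates form a path, and $p$ is a feasible witness for every edge.

A point of $X^*$ that is farther than $w$ from all selected anchors lies between the two selected anchors of one block. So it is a candidate for that edge. By (1), at most $(6/D)\cdot2\kappa wN=12\kappa\epsilon N$ points are within $w$ of a selected anchor. ∎

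## 4 Interpolation

Let $\ell$ be a large integer depending only on $\epsilon$. Sample $\ell^2d$ of the points uniformly with replacement. By linear algebra, find a nonzero real polynomial
$$Q(x,y)=\sum_{j=0}^\ell c_j(x)y^j,\qquad\deg c_j\le\ell d,$$
that vanishes on the sample. Let $c_{\rm top}$ be its last nonzero coefficient.

For an anchor $t$ and $0<r\le1$, consider the curve
$$\mathcal C_{t,r}=\{(u,v)\in[0,r]\times\mathbb C: Q(t+iu,v)=0\}.$$
Suppose $c_{\rm top}$ has no zero on the segment $[t,t+i]$. Then the roots can be labeled continuously in $u$, so $\mathcal C_{t,r}$ is a union of at most $\ell$ continuous graphs. It therefore has at most $\ell$ connected components, each projecting onto $[0,r]$.

For the analysis, expand $Q$ around $p$:
$$Q(x,p(x)+v)=\sum_{j=0}^\ell Q_j(x)v^j,\qquad\deg Q_j\le2\ell d .$$
Set $a_0=\lceil2C_0\ell/\epsilon\rceil d$ and $a_1=\ell a_0$. Call an anchor *good* if it is $a_0$-tame for $Q_0$, is $a_1$-tame for $Q_1,\dots,Q_\ell$, and is within $\frac1{20a_0}$ of a sampled inlier.

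**Lemma 4.1.** *There are constants $A,B\ge1$, depending only on $\epsilon$, such that the following holds for every good anchor $t$. The polynomial $c_{\rm top}$ has no zero on $[t,t+i]$, and for every $0<r\le1$ some component of $\mathcal C_{t,r}$ satisfies*
$$|v-p(t+iu)|\le Be^{Adr}\qquad\text{at all of its points }(u,v).$$

*Proof.* The last nonzero $Q_j$ equals $c_{\rm top}$, so the first claim follows from tameness.

Put $b_j=|Q_j(t)|$. These numbers are not all zero. At the nearby sampled inlier $x'$ we have $\sum_jQ_j(x')v^j=0$ for some $|v|\le1$. Lemma 2.3 and tameness give
$$b_0\le2|Q_0(x')|\le2\sum_{j\ge1}|Q_j(x')|\le B_0\max_{j\ge1}b_j,\qquad B_0=6\ell e^{\ell/20}.\tag{4}$$

Let $\lambda=3e^{a_1r}$ and $\Lambda=2\ell\lambda^2$. For $0\le u\le r$ and every $j$, tameness gives
$$b_j/\lambda\le|Q_j(t+iu)|\le\lambda b_j .$$

The convex piecewise linear function $\tau\mapsto\max_j(\log b_j+j\tau)$ has at most $\ell$ breakpoints. Take $\ell+1$ consecutive open intervals of length $2\log\Lambda$, starting at $\log B_0$. One of them contains no breakpoint. On it a single index $j$ attains the maximum, and $j\ge1$ by (4).

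Let $\log R_0$ be the midpoint of this interval. The slopes are distinct integers, so $b_jR_0^j\ge\Lambda\, b_{j'}R_0^{j'}$ for every $j'\ne j$. Hence, for $|v|=R_0$ and $0\le u\le r$,
$$\sum_{j'\neq j}|Q_{j'}(t+iu)v^{j'}|\le\frac{\ell\lambda}{\Lambda}\,b_jR_0^j\le\frac12|Q_j(t+iu)v^j| .$$

By Rouché's theorem, $Q(t+iu,\cdot)$ has $j\ge1$ roots at distance less than $R_0$ from $p(t+iu)$, and none at distance exactly $R_0$. The points of $\mathcal C_{t,r}$ with $|v-p(t+iu)|<R_0$ thus form a nonempty set that is open and closed in the curve. This set contains a component. Finally, $R_0\le B_0\Lambda^{2\ell+2}$, which has the form $Be^{Adr}$. ∎

*Proof of Lemma 1.2.* We build gates, show that $p$ passes through enough of them, and then cover greedily.

**The gates.** Use the scales $r=1,\frac12,\frac14,\dots$, ending in $[1/d,2/d)$. For $u\in[0,1]$ let $r(u)$ be the smallest scale that is at least $u$, so $r(u)\le2u+2/d$. Let $H'$ consist of the test points of the $d$ equal subintervals of $[0,1]$.

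Take each anchor $t$ for which $c_{\rm top}$ has no zero on $[t,t+i]$. Enumerate all ways of choosing one component of $\mathcal C_{t,r}$ for each scale. There are at most $\ell^{1+\log_2d}=\mathrm{poly}(d)$ choices.

For each choice and each $u\in H'$, compute a number $v_u$ within $1$ of a root above $u$ in the component chosen for $r(u)$. These are computations with semialgebraic sets in three real variables, so they take polynomial time [BPR06]. Let $\mathcal P$ be the set of real $q$ of degree at most $d$ satisfying
$$|q(t+iu)-v_u|\le2Be^{Ad\,r(u)}\qquad\text{for }u\in H' .$$

Let $\Delta$ be a difference of two members of $\mathcal P$. Then $|\Delta(t+iu)|=O(e^{2Adu})$ on $[0,1]$. Chebyshev's growth bound extends this to $|\Delta(t+iu)|=O(e^{2Ad}(4u)^d)$ for $u\ge1$. On the other hand, for even $n$,
$$\Phi_n(t+iu;[-1,1])\ge|T_n(iu/2)|\ge\tfrac12(1+u/2)^n .$$
We have $(1+u/2)^3\ge e^{\min(u,1)}$, and $(1+u/2)^4\ge4u$ for $u\ge1$. So $(t,[-1,1],\mathcal P)$ is an $n_1$-gate, where $n_1$ is the least even integer at least $(6A+4)d$.

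Any two of these gates with distinct anchors are compatible. By Lemma 4.1, every good anchor has a gate whose polyhedron contains $p$.

**Most inliers are near a good anchor.** Let $h=\frac1{40a_0}$. By Lemma 2.3, at most $2\epsilon d^2$ anchors violate a tameness condition. By Lemma 2.1, all but $O(\epsilon)N$ inliers are within $h$ of an anchor that violates none.

Cut $[-1,1]$ into intervals of length $h$. Those with fewer than $\epsilon hN$ inliers contain at most $2\epsilon N$ inliers in total. Any other interval contains no sampled inlier with probability at most
$$\exp(-\epsilon h\ell^2d)\le\exp\big(-\epsilon^2\ell/(160C_0)\big).$$
Choose $\ell$ so that this is at most $\epsilon/10$. By Markov's inequality, with probability at least $0.9$ all but $3\epsilon N$ inliers are within $h$ of a sampled inlier. In that case all but $O(\epsilon)N$ inliers are within $h\le w$ of a good anchor.

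**Covering.** Start with $X$ equal to the whole input, and apply Lemma 3.3. If $|\hat X|<\epsilon N$, stop. Otherwise use a linear program to find a polynomial $F_j$ of degree at most $n_1+k$ that fits $\hat X$ within $2$. Remove $\hat X$ from $X$ and repeat.

This produces at most $1/\epsilon$ polynomials. When it stops, Lemma 3.3(b) shows that only $O(\epsilon)N$ inliers remain in $X$. Every removed inlier has $|p(x)-F_j(x)|\le3$ for some $j$. ∎

## 5 Error locators

We now use $F_1,\dots,F_J$ to build $(d+2k)$-gates. The locators come from the next lemma, which is proved in Appendix B.

**Lemma 5.1.** *There are absolute constants $c,M_0>0$ with the following property. Let $t\in[-1,1]$, and let $g:\mathbb R\to[0,\infty)$ be $ck$-Lipschitz with*
$$g(t)=0,\qquad\int_{\mathbb R}\frac{g(x)}{(x-t)^2}\,dx\le ck .$$
*Then some complex polynomial $E$ of degree at most $k$ satisfies $|E(x)|\le M_0e^{-g(x)}$ on $[-1,1]$ and $|E(t+iu)|\ge1$ for all $u\ge0$.*

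### 5.1 Views

Let $K\ge3$ be a large constant. A cell $I$ is *visible* from an anchor $t$ if $\mathrm{dist}(t,I)\le K|I|$. Let $I_t(x)$ be the smallest visible cell containing $x$.

A *view* from $t$ gives each visible cell a label in $\{0,\dots,J\}$. At most $2K+3$ cells of each length are visible, so there are $\mathrm{poly}(d)$ views. A view defines a set $Z$ and a piecewise polynomial $F$ on $Z$:
$$Z=\{x: I_t(x)\text{ has a nonzero label}\},\qquad F(x)=F_j(x)\ \text{ if }I_t(x)\text{ has label }j .$$

We next define the views that describe $p$. Let $a$ be a multiple of $d$, by a factor depending only on $\epsilon$, such that at most $\epsilon d^2$ anchors fail to be $a$-tame for some $p-F_j$. By Lemma 2.3, this factor can be fixed without knowing $p$.

Let $S_j$ be the finite set of anchors and input $x$-values $s$ for which
$$|p(x)-F_j(x)|\le20e^{a|x-s|}\qquad\text{for all }x\in[-1,1],\tag{5}$$
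and let $S=\bigcup_jS_j$. The *true label* of a cell is the least $j$ for which it meets $S_j$, or $0$ if there is none. The *true view* from $t$ uses the true labels. Its set
$$Z_t=\{x:I_t(x)\cap S\neq\emptyset\}$$
contains $S$.

These sets satisfy the compatibility conditions of Definition 3.2. Indeed, if $t<t'\le x$, then $I_t(x)$ is visible from $t'$. So $I_{t'}(x)\subseteq I_t(x)$, and $x\in Z_{t'}$ implies $x\in Z_t$. The other condition is symmetric.

**Lemma 5.2.** *For suitable constants $K$ and $M$, all but $\epsilon d^2$ anchors $t$ have a locator. This is a polynomial $E^*$ of degree at most $k$ such that, for the true view from $t$,*
$$|E^*|\le M\ \text{ and }\ |E^*\cdot(F-p)|\le M\ \text{ on }Z_t,\qquad |E^*(t+iu)|\ge1\ \text{ for all }u\ge0 .$$

*Proof.* For a cell $I$ with true label $j\ne0$, let $\mathcal G(I)$ be the set of components of $I\setminus S_j$. Each $\gamma\in\mathcal G(I)$ has an endpoint in $S_j$. So (5) gives $|p-F_j|\le20e^{a|\gamma|}$ on $\gamma$, and also $|p-F_j|\le20$ on $S_j$.

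We claim that, summing over all cells with nonzero true label,
$$\sum_I\sum_{\gamma\in\mathcal G(I)}\frac{|\gamma|^2}{|I|}\le16J .\tag{6}$$
Each $\gamma$ equals $I\cap G$ for a component $G$ of $[-1,1]\setminus S_j$. A cell that meets both $G$ and $S_j$ contains an endpoint of $G$, so there are at most two such cells of each length $s$. The contribution of $G$ is thus at most
$$2\sum_{s}\frac{\min(|G|,s)^2}{s}\le8|G| ,$$
where $s$ runs over the dyadic lengths. Summing over $G$ and $j$ proves (6).

Fix $t$. Call a cell with nonzero true label *remote* if $K|I|/3\le\mathrm{dist}(t,I)\le K|I|$. Suppose that $x\in Z_t$ and that $I=I_t(x)$ is not a finest cell. Its half containing $x$ is not visible, so $\mathrm{dist}(t,I)\ge(K-1)|I|/2$. Hence $I$ is remote.

Define
$$g_t(x)=\max_{I\text{ remote}}\ \max_{\gamma\in\mathcal G(I)}\big(a|\gamma|-ck\cdot\mathrm{dist}(x,\gamma)\big)_+ ,$$
with $g_t=0$ if no cell is remote. This function is $ck$-Lipschitz. Since finest cells have length less than $2/d$,
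$$|F-p|\le20e^{2a/d}\,e^{g_t}\qquad\text{on }Z_t.\tag{7}$$

Let $\beta=a/(ck)=O(1)$ and take $K\ge6\beta$. The term of $g_t$ for $\gamma\in\mathcal G(I)$ has integral $a(1+\beta)|\gamma|^2$. It is supported within $\beta|I|$ of $I$, and so at distance at least $K|I|/6$ from $t$. In particular $g_t(t)=0$.

A cell $I$ is visible from at most $3K|I|d^2$ anchors. Using (6),
$$\sum_t\int\frac{g_t(x)}{(x-t)^2}\,dx\le\sum_I3K|I|d^2\cdot\frac{36a(1+\beta)}{K^2|I|^2}\sum_{\gamma\in\mathcal G(I)}|\gamma|^2\le\frac{1728\,a(1+\beta)Jd^2}{K}.$$
The integral therefore exceeds $ck$ for at most $1728\beta(1+\beta)Jd^2/K$ anchors. For large $K$ this is at most $\epsilon d^2$.

At every other anchor, apply Lemma 5.1 to $g_t$. By (7), the result is a locator with $M=\lceil20e^{2a/d}M_0\rceil$. ∎

### 5.2 From views to gates

The algorithm does not know $E^*$. As in the Berlekamp–Welch algorithm, any solution of the corresponding linear constraints serves equally well.

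**Lemma 5.3.** *One can compute in polynomial time a list of $(d+2k)$-gates with the following property. For every anchor $t\in S$ that has a locator, the list includes a gate $(t,Z_t,\mathcal P)$ with $p\in\mathcal P$.*

*Proof.* Let $n=d+2k$, and take $H$ from Lemma 2.4. Consider each anchor $t$ and each view from $t$ with $t\in Z$. For each $z=t+iu$ with $u\in H$, solve the following linear program in complex polynomials $E_z$ and $U_z$:
$$\deg E_z\le k,\qquad\deg U_z\le d+k,\qquad E_z(z)=1,$$
$$|E_z|\le M\quad\text{and}\quad|E_zF-U_z|\le M\quad\text{on }Z .$$

Discard the view if one of these programs is infeasible. Otherwise let $\mathcal P$ be the set of real $q$ of degree at most $d$ with
$$|q(z)-U_z(z)|\le6M^2\,\Phi_n(z;Z)\qquad\text{for all these }z,$$
using the computed upper estimate of $\Phi_n$. By Lemma 2.4, the difference of two members of $\mathcal P$ is $O(d)\,\Phi_n$ along the whole vertical line. So $(t,Z,\mathcal P)$ is an $n$-gate.

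Now let $t\in S$ have a locator $E^*$, and take the true view. Then $t\in Z_t$. Each program is feasible, with solution $(E^*,E^*p)/E^*(z)$. For the solution that the algorithm finds,
$$E^*\cdot(U_z-E_zp)=E^*\cdot(U_z-E_zF)+E_z\cdot E^*\cdot(F-p).$$
On $Z_t$, the right side has modulus at most $M\cdot3M+3M\cdot M$. The left side is a polynomial of degree at most $n$. Evaluate it at $z$, where $E_z(z)=1$ and $|E^*(z)|\ge1$, to get
$$|U_z(z)-p(z)|\le6M^2\,\Phi_n(z;Z_t).$$
Hence $p\in\mathcal P$. ∎

## 6 The approximation scheme

Splicing the gates of Lemma 5.3 gives degree $d+3k\le(1+\epsilon^3)d$. We remove the excess degree by giving up one short interval. Tile $[-1,1]$ by $1/\epsilon$ intervals of length $2\epsilon$, and call their midpoints *centers*.

**Lemma 6.1.** *Let $X\subset[-1,1]$ be finite. Let $f$ be a real polynomial of degree at most $(1+\epsilon^3)d$ with $|f|\le e^{\epsilon^3d}$ on $X$. Then there are a center $x_0$ and a real polynomial $\tilde f$ of degree at most $d$ with*
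$$|f(x)-\tilde f(x)|\le1/d\qquad\text{for all }x\in X\text{ with }|x-x_0|\ge100\epsilon .$$

*Proof.* Replace $f$ by its lowest-degree interpolant on $X$. We may then assume that $n=\deg f$ satisfies $d<n<|X|$. Choose Fekete nodes $z_0,\dots,z_n$ in $X$. Then $f=\sum_jf(z_j)L_j$, and $|L_j|\le1$ on $X$.

Some center $x_0$ has at least $\epsilon d$ nodes within $\epsilon$ of it. Let $\mu$ be a multiple of $4$ in $[\epsilon d/3,\epsilon d/2]$. Fix $j$, and choose $\mu$ of these nodes $\zeta_1,\dots,\zeta_\mu$, all different from $z_j$. With $\xi=1/(x-x_0)$, the corresponding factor of $L_j$ is
$$\Pi(x)=\prod_{r=1}^\mu(x-\zeta_r)=\xi^{-\mu}h(\xi),\qquad h(\xi)=\prod_{r=1}^\mu\big(1-(\zeta_r-x_0)\xi\big).$$

At the relevant $x$ we have $\frac12\le|\xi|\le\frac1{100\epsilon}$. Let $h_0$ be $h$ truncated to degree $\mu/2$. In this range $|h-h_0|\le2^\mu100^{-\mu/2}$ and $|h|\ge0.99^\mu$. So $|h_0/h-1|\le4^{-\mu}$.

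Define
$$\phi(\xi)=\Pr\big[\mathrm{Bin}\big(\mu/4,\,(100\epsilon\xi)^2\big)\ge n-d\big].$$
This is a polynomial in $\xi$ of degree at most $\mu/2$, and it is divisible by $\xi^{n-d}$. In our range, the mean of the binomial is at least $625\epsilon^2\mu\ge200\epsilon^3d$, while $n-d\le\epsilon^3d$. The Chernoff bound gives $0\le1-\phi\le e^{-25\epsilon^3d}$.

The function $\tilde\Pi=\xi^{-\mu}h_0(\xi)\phi(\xi)$ is a polynomial in $x$ of degree at most $\mu-(n-d)$. So $\tilde L_j=L_j\tilde\Pi/\Pi$ is a polynomial of degree at most $d$. At the relevant $x\in X$,
$$|\tilde L_j-L_j|\le|h_0\phi/h-1|\le4^{-\mu}+e^{-25\epsilon^3d}\le2e^{-25\epsilon^3d}.$$
Thus $\tilde f=\sum_jf(z_j)\tilde L_j$ has error at most $2(n+1)e^{-24\epsilon^3d}\le1/d$. ∎

To meet the size hypothesis of Lemma 6.1, the algorithm subtracts a coarse approximation $p_0$. Fix a constant dyadic length $s_0\le1$ with $as_0\le\epsilon^3d/2$.

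**Algorithm 1** (for normalized inputs).

1. Compute $F_1,\dots,F_J$ by Lemma 1.2.
2. Compute the gates of Lemma 5.3.
3. For each labeling of the cells of length $s_0$ by $\{0,\dots,J\}$:
   - (a) Find $p_0$ of degree at most $d$ with $|p_0-F_j|\le20e^{\epsilon^3d/2}$ at every input point whose cell has label $j\ne0$. If there is none, skip this labeling.
   - (b) Let $X$ be the set of points that $p_0$ fits within $2^{\lfloor\epsilon^3d\rfloor}$. Compute $\hat X$ by Lemma 3.3.
   - (c) For each center $x_0$, look for a polynomial of degree at most $d$ that fits $\{x\in\hat X:|x-x_0|\ge100\epsilon\}$ within $1+\epsilon$.
4. Return the polynomial from step 3(c) with the largest $\mathrm{agr}_{1+\epsilon}$.

*Proof of Lemma 1.3.* Run steps 2–4. There are constantly many labelings and centers, so this takes polynomial time.

Let $h=\frac1{20a}$. Let $X^*$ be the set of inliers $x$ that satisfy both of the following conditions:

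- $|p(x)-F_j(x)|\le3$ for some $j$;
- $x$ is within $h$ of an anchor $t$ that has a locator and is $a$-tame for all of $p-F_1,\dots,p-F_J$.

By the covering hypothesis and Lemmas 2.1 and 5.2, $|X^*|\ge\mathrm{agr}_1(p)-O(\epsilon)N$.

For such $x$, $j$ and $t$, Lemma 2.3 gives $|p(t)-F_j(t)|\le6$. Tameness then gives $|p(z)-F_j(z)|\le18e^{a|z-t|}$ for all $z$. Since $18e^{1/20}<20$, both $t$ and $x$ belong to $S_j$.

Consider the iteration of step 3 that uses the true labels. By (5), $p$ is feasible in step 3(a). Hence $|p-p_0|=O(e^{\epsilon^3d/2})$ on $X^*\subseteq S$, and so $X^*\subseteq X$.

Take the gates that Lemma 5.3 provides at the anchors in $S$ that have locators. They are pairwise compatible, their polyhedra contain $p$, and their regions contain $S\supseteq X^*$. Each point of $X^*$ is within $h\le w$ of one of their anchors. Lemma 3.3(b) gives
$$|\hat X|\ge\mathrm{agr}_1(p)-O(\epsilon)N .$$

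By Lemma 3.3(a), some $P$ of degree at most $(1+\epsilon^3)d$ fits $\hat X$ within $1+3/d$. On $\hat X$ we have $|P-p_0|\le2^{\lfloor\epsilon^3d\rfloor}+2\le e^{\epsilon^3d}$. Apply Lemma 6.1 to $f=P-p_0$.

The polynomial $p_0+\tilde f$ has degree at most $d$. It fits $\hat X$ within $1+4/d\le1+\epsilon$ outside an interval of length $200\epsilon$ around a center. So step 3(c) succeeds for that center. By (1), the interval contains $O(\epsilon)N$ points. ∎

The shortest intervals on which we used (1) have lengths of order $1/a_0$ and $1/a$. The ratios $a_0/d$ and $a/d$ depend only on $\epsilon$. So $C_1$ can be chosen to depend only on $\epsilon$, as claimed in Section 2.

*Proof of Theorem 1.4 and Corollary 1.5.* It suffices to prove the corollary, since the theorem is the case where $\mathcal D$ is uniform on the input.

Let $\theta=\epsilon/\kappa$. For large $C$, the event $|x|>\cos\theta$ has probability at most $\epsilon$. An interval of length $s\ge1/m$ inside $[-\cos\theta,\cos\theta]$ meets at most $sm/(\pi\sin\theta)+2$ Chebyshev intervals. So it has probability at most $\kappa's$, where $\kappa'=\kappa(2+1/\sin\theta)$.

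Choose $\epsilon'\le\epsilon$ so that the loss in Lemma 1.3 with parameters $(\epsilon',6\kappa')$ is at most $\epsilon N$. Let $m_0=C_1(\epsilon')d$, and take $C\ge C_1(\epsilon')$.

Draw $N=C_2d$ samples and delete those with $|x|>\cos\theta$. Cut $[-1,1]$ into intervals of length $1/m_0$, and keep at most $2\kappa'N/m_0$ samples in each. The remaining points satisfy (1) with $6\kappa'$ in place of $\kappa$.

The expected surplus in each interval is at most the standard deviation of its count. So the expected total surplus is at most $2\sqrt{\kappa'Nm_0}$. For large $C_2$, at most $3\epsilon N$ samples are deleted in all, with probability at least $0.95$.

Apply Lemmas 1.2 and 1.3 with $p$ optimal for the remaining points. The sets $\{(x,y):|q(x)-y|\le\tau\}$ with $\deg q\le d$ and $\tau>0$ form a class of VC dimension $O(d)$. For large $C_2$, with probability at least $0.95$ all their sample frequencies are within $\epsilon$ of their probabilities. The total loss is at most $6\epsilon$. Rescale $\epsilon$. ∎

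*Proof of Corollary 1.6.* (a) As long as at least $\epsilon N$ points remain, they are $(\kappa/\epsilon)$-spread. Apply Theorem 1.4 to them, with amplified success probability. If the output fits at least $\epsilon N$ remaining points within $(1+\epsilon)\sigma$, add it to the list and delete those points. Otherwise stop. The list has at most $1/\epsilon$ members, and at the end no polynomial has more than $2\epsilon N$ remaining inliers.

(b) Let $\epsilon'=\epsilon(1-\rho)/12$, and let $m$ be the size that (a) requires for parameters $(\epsilon',8)$. Take $N$ to be a large multiple of $m$, and keep at most $4N/m$ samples in each Chebyshev interval. With high constant probability, this deletes at most $\epsilon'N$ samples, and at least $(1-\rho)N/2$ samples are not outliers.

The remaining points are $8$-spread, so (a) applies. The set
$$\{x:\min_j|p_j(x)-p(x)|>(2+\epsilon)\sigma\}$$
then contains at most $3\epsilon'N$ of the non-outliers, which is at most an $\epsilon/2$ fraction of them. It is a union of $O(d/\epsilon')$ intervals, and the $x$-values of the non-outliers are independent samples. Uniform convergence bounds its probability by $\epsilon$. ∎

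## 7 Impossibility results

We pad a standard reduction from subset sum to Reed–Solomon decoding; see, for example, [CM07].

**Lemma 7.1.** *For every positive integer $C$, it is NP-hard to find $\hat p$ of degree at most $d$ with $\mathrm{agr}_{2\sigma}(\hat p)\ge\mathrm{OPT}_\sigma$, even on inputs that are $2$-spread at size $Cd$.*

*Proof.* It is NP-hard to decide whether some $d+2$ of $n$ distinct rationals $\alpha_1,\dots,\alpha_n\in[-1,1]$ have a given sum $s$. Include $d+2$ copies of each point $(\alpha_j,\ \alpha_j^{d+2}-s\alpha_j^{d+1})$. By Vieta's formula, some polynomial of degree at most $d$ passes through $d+2$ of these distinct points if and only if the answer is yes.

In the interior of each Chebyshev interval, add $n(d+2)$ distinct rational points on the curve $y=x^{d+1}$. The input is now $2$-spread. A polynomial of degree at most $d$ passes through at most $d+1$ added points. So $\mathrm{OPT}_0\ge(d+2)^2$ if and only if the answer is yes.

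The minimax fitting error of any subset is the value of a linear program. It is therefore either $0$ or at least $2^{-b}$, for some $b$ polynomial in the input length. Take $\sigma=2^{-b-2}$. Then every set that can be fit within $2\sigma$ can be fit exactly, so $\mathrm{agr}_{2\sigma}(\hat p)=\mathrm{OPT}_0$. ∎

## References

[ABBGK24] V. Arora, A. Bhattacharyya, M. Boban, V. Guruswami, E. Kelman. Outlier robust multivariate polynomial regression. ESA 2024.

[AK03] S. Arora, S. Khot. Fitting algebraic curves to noisy data. *J. Comput. Syst. Sci.* 67, 2003.

[BCPZZ26] J. Brakensiek, Y. Chen, A. Putterman, Z. Zhang, K. Z. Zheng. Algorithmic list decoding of Reed–Solomon codes up to capacity. arXiv:2609.08005.

[BD18] J. Bourgain, S. Dyatlov. Spectral gaps without the pressure condition. *Ann. of Math.* 187, 2018.

[BFLL21] A. Bouland, B. Fefferman, Z. Landau, Y. Liu. Noise and the frontier of quantum supremacy. FOCS 2021.

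[BM62] A. Beurling, P. Malliavin. On Fourier transforms of measures with compact support. *Acta Math.* 107, 1962.

[BPR06] S. Basu, R. Pollack, M.-F. Roy. *Algorithms in Real Algebraic Geometry*, 2nd ed. Springer, 2006.

[CCN18] T.-J. Chin, Z. Cai, F. Neumann. Robust fitting in computer vision: easy or hard? ECCV 2018.

[CD20] X. Chen, A. De. Reconstruction under outliers for Fourier-sparse functions. SODA 2020.

[CM07] Q. Cheng, E. Murray. On deciding deep holes of Reed–Solomon codes. TAMC 2007.

[FB81] M. Fischler, R. Bolles. Random sample consensus. *Commun. ACM* 24, 1981.

[Gar07] J. Garnett. *Bounded Analytic Functions*, revised ed. Springer, 2007.

[GZ16] V. Guruswami, D. Zuckerman. Robust Fourier and polynomial curve fitting. FOCS 2016.

[Jer26] F. G. Jeronimo. Algorithmic list decoding at capacity and optimal proximity gaps for Reed–Solomon codes. arXiv:2609.05870.

[KKK19] S. Karmalkar, A. Klivans, P. Kothari. List-decodable linear regression. NeurIPS 2019.

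[KKP17] D. Kane, S. Karmalkar, E. Price. Robust polynomial regression up to the information theoretic limit. FOCS 2017.

[RY20] P. Raghavendra, M. Yau. List decodable learning via sum of squares. SODA 2020.

[Sud97] M. Sudan. Decoding of Reed Solomon codes beyond the error-correction bound. *J. Complexity* 13, 1997.

[WB86] L. Welch, E. Berlekamp. Error correction for algebraic block codes. US Patent 4,633,470, 1986.

## A Proofs of Lemmas 2.3 and 2.4

For a nonzero polynomial $P$, let $P^*$ be the polynomial obtained by reflecting its zeros from the upper half-plane into the lower one. Comparing factors gives three facts for real $x$ and $u\ge0$:

- $|P^*(x)|=|P(x)|$;
- $|P(x\pm iu)|\le|P^*(x+iu)|$;
- $|P^*(x+iu)|$ is nondecreasing in $u$.

We also use the classical weak-type bound for Cauchy integrals [Gar07, Chapters I and III]. For a finite positive measure $\nu$ on $\mathbb R$ and $\lambda>0$, the set of real $t$ with
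$$\sup_{u>0,\ |x-t|\le u}\left|\int\frac{d\nu(s)}{x+iu-s}\right|>\lambda$$
has Lebesgue measure $O(\|\nu\|/\lambda)$. All constants in this appendix are absolute.

*Proof of Lemma 2.3.* We may assume $P\not\equiv0$. If $|P(z)|\le b|P(t)|e^{a|z-t|}$ for all $z$, then the Schwarz lemma on the disc of radius $1/a$ gives
$$|P(x)-P(t)|\le(be+1)\,a|x-t|\,|P(t)|\qquad\text{for }|x-t|\le1/a.\tag{8}$$
With $b=3$, this proves the second assertion.

**The upper bound.** In the upper half-plane, $(P^*)'/P^*$ is the Cauchy integral of a positive measure of mass at most $n$. Each real zero contributes a point mass, and each other zero contributes its Poisson measure. So for $t'$ outside a set of measure $O(n/a)$, we have $|(P^*)'/P^*|\le a/2$ on the cone above $t'$.

Given $z$, the point $z'=\mathrm{Re}\,z+i|z-t'|$ lies in this cone, and $|z'-t'|\le\sqrt2\,|z-t'|$. Integrating from $t'$ to $z'$ gives
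$$|P(z)|\le|P^*(z')|\le|P(t')|e^{a|z-t'|}.$$

Suppose an anchor $t$ is within $d^{-2}/2\le\frac1{10a}$ of such a $t'$. Then (8) with $b=1$ gives $|P(t')|\le2|P(t)|$. Since $2e^{1/10}<3$, the upper bound of Definition 2.2 holds at $t$. So it fails for only $O(nd^2/a)$ anchors.

**The lower bound.** For $h>0$ put
$$\psi(s,h)=\sup_{u>0}\frac1{2u}\log\left(1+\frac{4uh}{s^2+(u-h)^2}\right).$$
Let $\Psi(t)=\sum_\zeta\psi(t-\mathrm{Re}\,\zeta,\mathrm{Im}\,\zeta)$, summed over the zeros $\zeta$ of $P$ in the upper half-plane. Comparing the factors of $P$ and $P^*$ gives
$$|P(t+iu)|\ge|P^*(t+iu)|\,e^{-u\Psi(t)}\ge|P(t)|\,e^{-u\Psi(t)}.$$

The function $\psi$ is even in $s$ and decreasing in $|s|$, and $\psi(s,h)=\psi(s/h,1)/h$. From $\log(1+x)\le x$ we get $\psi(s,1)\le2/s^2$. Treating $u\le\frac12$ and $u\ge\frac12$ separately gives $\psi(s,1)\le8+\log(1+2/s^2)$. So $\int\psi(s,h)\,ds$ is a finite absolute constant.

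Discard the at most $2n$ anchors at distance less than $d^{-2}$ from some $\mathrm{Re}\,\zeta$. By monotonicity, the sum of $\Psi$ over the remaining anchors is $O(nd^2)$. So $\Psi(t)>a$ for only $O(nd^2/a)$ of them. Since $2n\le nd^2/a$, the lemma follows. ∎

*Proof of Lemma 2.4.* Put $\Lambda(u)=\max_j|L_j(t+iu)|$. Each $L_j$ has $n$ zeros in $[-1,1]$. So $\Lambda(u)$ is nondecreasing and $\Lambda(u)/u^n$ is nonincreasing. Let $u_0=1/(2dn^2)$, and cover $[0,\infty)$ by three kinds of ranges.

- On $[0,u_0]$ we have $1\le\Phi_n\le e$. Indeed, if $|T|\le1$ on the finest cell containing $t$, then Markov's inequality gives $|T^{(r)}(t)|\le(2dn^2)^r$, and we sum the Taylor series.
- Cover $[u_0,n]$ by $O(n\log d)$ ranges $[u,(1+1/n)u]$. On each, $\Lambda$ varies by a factor of at most $e$.
- On $[n,\infty)$, the ratio $\Lambda(u)/u^n$ varies by a factor of at most $(1+4/n^2)^{n/2}\le e$. Here $\Delta(t+iu)/u^n$ is a polynomial of degree at most $n$ in $1/u\in[0,1/n]$.

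Let $H$ consist of the test points of these ranges, using the variable $1/u$ in the last one. By (2), on each range we get $|\Delta|\le2e(n+1)\Phi_n$. ∎

## B Proof of Lemma 5.1

We use [BD18, Lemma 2.11] with its parameters fixed, in the following form.

**Lemma B.1** (Bourgain–Dyatlov). *There is an absolute constant $c_*\in(0,1]$ with the following property. Let $G\in C^1(\mathbb R)$ satisfy*
$$G\ge0,\qquad|G'|\le5,\qquad\int_{\mathbb R}\frac{G(\xi)}{1+\xi^2}\,d\xi\le5 .$$
*Then there is an entire function $f$ of exponential type at most $1$ with $|f|\le e^{-c_*G}$ on $\mathbb R$ and $\|f\|_{L^2(-1,1)}\ge c_*$.*

*Proof of Lemma 5.1.* Set $c=c_*/10$ and $\lambda=k/10$. The function $G_0(\xi)=g(t+\xi/\lambda)/c_*$ is $1$-Lipschitz, and $\int G_0(\xi)\xi^{-2}\,d\xi\le1$. Convolve it with a smooth probability density supported in $[-1,1]$. The result $G$ is nonnegative and $1$-Lipschitz, and $|G-G_0|\le1$. Hence $\int G/(1+\xi^2)\le1+\pi$, and Lemma B.1 applies.

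Take the resulting $f$, and choose $\xi_0\in[-1,1]$ with $|f(\xi_0)|\ge c_*/2$. The function $f_1(x)=f(\xi_0+\lambda(x-t))$ satisfies
$$|f_1(t)|\ge c_*/2,\qquad|f_1(x)|\le e^2e^{-g(x)}\quad\text{for real }x .$$

Since $|f|\le1$ on $\mathbb R$, Bernstein's inequality gives $|f_1^{(k+1)}|\le\lambda^{k+1}$ there. Let $E_0$ be the degree $k$ Taylor polynomial of $f_1$ at $t$. For $x\in[-1,1]$,
$$|E_0(x)-f_1(x)|\le\frac{(2\lambda)^{k+1}}{(k+1)!}\le(e/5)^{k+1}\le e^{-k/2}\le e^{-g(x)},$$
where the last step uses $g(x)\le2ck\le k/5$.

Now take $E=(2/c_*)E_0^*$, with the zeros reflected as in Appendix A. On $[-1,1]$ it satisfies $|E|\le M_0e^{-g}$ with $M_0=2(e^2+1)/c_*$. On the vertical line, $|E(t+iu)|\ge|E(t)|\ge1$ for all $u\ge0$. ∎
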